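\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
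\newcommand{\Qb}{\overline{\mathbb{Q}}_p}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title{Local monodromy of overconvergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An overconvergent $F$-isocrystal on a smooth variety in characteristic
$p$ has at every point a local monodromy group, and the inertia group
acts on its slope spaces. We compute the local monodromy group and the
Zariski closure of the image of inertia in terms of the global monodromy
group and the generic and special Newton points. In particular, Igusa's
theorem on supersingular points extends, up to finite index, to all
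abelian schemes with big monodromy. The proof shows that the local group
contains the unipotent part of the stabiliser of the slope filtration
and recovers the rest from the slopes of the special fibre.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected variety over a perfect field $k$ of
characteristic $p$, and let $\cM$ be an overconvergent $F$-isocrystal on
$X$ with coefficients in $\Qb$, for example the Dieudonn\'e isocrystal
of an abelian scheme. For a point $x\in X(\bar k)$ let $R$ be the
complete local ring of $X_{\bar k}$ at $x$ and let $K$ be its fraction
field. The Dieudonn\'e--Manin decomposition of $\cM$ over $\bar K$ gives
a $\Qb$-vector space $V$, graded by slopes, and a representation of the
inertia group
$$
\rho_x:\Gal_K\to\GL(V)
$$
which respects the grading. We view the grading as a rational
cocharacter $\nu$ and denote its image by $T_\nu$. Let
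$H\subseteq G\subseteq\GL(V)$ be the Tannakian monodromy groups of the
$F$-isocrystal $\cM_R$ and of the overconvergent $F$-isocrystal $\cM$.
The problem is to determine $H$ and the image of $\rho_x$ when $G$ is
known.

By a \emph{frame} we mean a Levi subgroup $L$ of $G^\circ$ (so
$L=G^\circ$ if $\cM$ is semisimple), a maximal torus $T$ of $L$
containing $T_\nu$, and a set of simple roots $\Delta$ for which $\nu$
is dominant. The slopes of the fibre $\cM_x$ define a second dominant
rational cocharacter $\nu_x$ of $T$. Since Newton polygons rise under
specialisation, we have
\begin{equation}
\label{EqJ}
\nu-\nu_x=\sum_{\alpha\in J}c_\alpha\alpha^\vee
\qquad\text{with all }c_\alpha>0
\end{equation}
for a unique subset $J\subseteq\Delta$. Let $U$ be the connected
unipotent subgroup of $G$ whose Lie algebra is the sum of the negative
weight spaces of $\nu$. Let $H_J$ be the group generated by $U$ and by
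the root groups of $\pm\alpha$ for $\alpha\in J$.

\begin{Thm}
\label{ThMain}
For a suitable frame the following holds.

i) The local monodromy group is $H=H_J\cdot T_\nu$.

ii) The Zariski closure of the image of $\rho_x$ is the centraliser of
$\nu$ in $H_J$.
\end{Thm}

All frames are conjugate under the centraliser of $\nu$, so both groups
depend only on $G$, $\nu$ and $\nu_x$. The theorem also holds when $X$
is a curve and $x$ is a point at infinity, after an extension of $K$
that makes $\cM$ unipotent; see section \ref{SecIso} for the definitions
in that case.

If $G$ is $\GL_n$ or $\GSp_{2g}$, then $J$ is the set of abscissae at
which the generic and the special Newton polygon do not meet. Where they
do meet, $\cM_R$ has a subobject by a classical argument of Dwork and
Katz. The theorem says that for an algebraic family these subobjects and
their determinants are the only constraints on $H$. The following case
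is the simplest.

\begin{Cor}
\label{CorBasic}
If $\cM$ is semisimple and $\nu_x$ is central, for example if $\cM_x$ is
isoclinic, then $H_J$ is the product of those simple factors of
$G^\circ$ which are not centralised by $\nu$.
\end{Cor}

We say that a polarised abelian scheme over $X$ has \emph{big monodromy}
if $G=\GSp_{2g}$ for its Dieudonn\'e isocrystal. For finite $k$ this
holds whenever the geometric $\ell$-adic monodromy is Zariski dense in
$\Sp_{2g}$, by \cite{Pal} and \cite{DA-Mono}.

\begin{Cor}
\label{CorIgusa}
Let $A$ be an abelian scheme over $X$ with big monodromy. For every
$x\in X(\bar k)$ the image of\/ $\Gal_K$ in $\GL(T_pA(\bar K))$ is open
in the group of all automorphisms that induce the identity on the
quotient $T_pA_x(\bar k)$. In particular, if $A$ is generically ordinary
and $A_x$ has $p$-rank zero, then the image is open in $\GL_g(\ZZ_p)$.
\end{Cor}

This applies to the universal deformation of any smooth curve of genus
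at least two over $\bar\FF_p$, and equally to one-parameter families
such as the pencils of hyperelliptic curves in \cite{KatzSarnak},
chapter 10.

For elliptic curves Corollary \ref{CorIgusa} is due to Igusa
\cite{Igusa}. Its known generalisations concern mainly universal or
specially constructed deformations, where one can often find the image
exactly: one-dimensional formal groups \cite{Gross,Chai-Local,Strauch},
$p$-divisible groups of any dimension \cite{Tian,Lau}, certain Newton
strata \cite{AchterNorman}, and Hilbert modular varieties
\cite{Chai-Hilbert}. The question of what happens for other families is
raised by Bhatnagar in \cite{Bh1}. In \cite{Bh2} she shows, under
suitable hypotheses, that at an isoclinic point inertia has finite index
in the local Galois image on the unit root part.

The group $H$ was known when the Newton polygon is constant, which is
the case $J=\emptyset$. This is a theorem of D'Addezio and van Hoften
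\cite{DvH}, proved earlier by Chai \cite{Chai-Ord} for ordinary abelian
schemes. For families of ordinary K3 surfaces, Jiang and Shankar
\cite{JS} prove a punctual monodromy theorem and use it to algebraise
formal special endomorphisms. They also study subvarieties of Shimura
varieties that meet the basic locus. Corollaries \ref{CorBasic} and
\ref{CorIsog}, which concern basic points, are close to their work, and
no novelty is claimed for them in the cases treated there. Theorem
\ref{ThMain} imposes no condition on $\cM$, on the two Newton points, or
on the dimension of $X$. On the other hand it describes the image of
$\rho_x$ only up to Zariski closure, and it does not give the index in
Corollary \ref{CorIgusa}.

The proof has a global and a local step. The global step is the
inclusion $U\subseteq H$. As in \cite{DvH}, it rests on D'Addezio's
solution \cite{DA-Par} of Crew's parabolicity conjecture and on the
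separability of $K$ over $k(X)$. The local step, Proposition
\ref{PrGroup}, shows that a local monodromy group which contains $U$ is
determined by the two Newton points. For part ii) we use de Jong's
reverse slope filtration, which requires a base of dimension one. As in
\cite{Lau}, the Galois image is therefore bounded from below by passing
to a complete local ring with a larger residue field. Here this is the
local ring of a generic line through $x$, and we have to show that $U$
survives the restriction to that line.

After some preliminaries in section \ref{SecIso}, the two parts of
Theorem \ref{ThMain} are proved in sections \ref{SecGroup} and
\ref{SecGal}, and the consequences for abelian schemes in section
\ref{SecAb}. The global step consists of Lemmas \ref{LeU} and
\ref{LeLine}, whose proofs occupy sections \ref{SecSub} and
\ref{SecLine}.

\section{$F$-isocrystals}
\label{SecIso}

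Every $F$-isocrystal carries an action of a finite extension
$E\subset\Qb$ of $\QQ_p$, which is enlarged whenever necessary. The
results quoted below are stated in the literature for $E=\QQ_p$. They
concern morphisms and canonical subobjects and thus hold with
coefficients as well. We fix a homomorphism $\lambda\mapsto p^\lambda$
from $\QQ$ to $\Qb^*$ with $p^1=p$, and we write $\cO(\lambda)$ for the
$F$-isocrystal of rank one with Frobenius $p^\lambda$. Direct sums of
these are called \emph{constant}. The Tannakian category generated by
$\cM$ is denoted $\langle\cM\rangle$.

Let $K$ be any field with a finite $p$-basis $t_1,\ldots,t_d$, and let
$\cE(K)$ be the fraction field of the Cohen subring of $W(K)$ that
contains the $[t_i]$. An $F$-isocrystal $\cN$ over $K$ is given by a
vector space over $\cE(K)$ with a connection $\nabla$ and a Frobenius
$\varphi$. Its subobjects are the subspaces stable under $\nabla$,
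$\varphi$ and $E$. Over $\bar K$ it becomes constant, so
$$
\omega(\cN)=\bigoplus_{\lambda\in\QQ}\omega_\lambda(\cN),\qquad
\omega_\lambda(\cN)=\Hom(\cO(\lambda),\cN_{\bar K})
$$
is a fibre functor, which does not change when $K$ is extended. All
monodromy groups are taken with respect to $\omega$, and $\nu$ always
denotes the grading. Given $\cM_K$ over $K$, we write $P_K$ for its
monodromy group and $I_K$ for the Zariski closure of the image of
$\Gal_K$ in $\GL(\omega(\cM_K))$. Both $I_K$ and $T_\nu$ lie in $P_K$.

An $F$-isocrystal over $K$, or over a smooth variety on which its Newton
polygon is constant, has a filtration whose graded pieces $\gr_\lambda$
are isoclinic of increasing slopes \cite{Katz}. The functor
$\omega_\lambda$ identifies the isoclinic objects of slope $\lambda$
with the continuous representations of the Galois group or of the
fundamental group \cite{Crew}.

\begin{Lemma}
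\label{LeCent}
The centraliser of $\nu$ in $P_K$ is $I_K\cdot T_\nu$.
\end{Lemma}

\begin{proof}
By the preceding remarks $I_K\cdot T_\nu$ is the monodromy group of
$\gr\cM_K$. An element of $P_K$ that commutes with $\nu$ is equal to its
image in this group under the identification
$\omega(\gr\cM_K)=\omega(\cM_K)$. The other inclusion is clear.
\end{proof}

\begin{Thm}[\cite{deJong}, Theorem 1.1; \cite{DvH}, section 1.3]
\label{ThFF}
On an irreducible noetherian $\FF_p$-scheme which locally has a finite
$p$-basis, the restriction of $F$-isocrystals to the generic point is
fully faithful.
\end{Thm}

\begin{Thm}[\cite{DA-Par}, Theorem 1.2.2]
\label{ThHull}
Let $\cN$ be an overconvergent $F$-isocrystal on $X$ whose Newton
polygon is constant on a dense open subset $X^\circ$. Let $\cL\ne0$ be
an isoclinic subobject of the convergent $F$-isocrystal
$\cN|_{X^\circ}$. Then there is an overconvergent subobject
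$\cN'\subseteq\cN$ such that $\cL$ is the first step of the slope
filtration of $\cN'|_{X^\circ}$.
\end{Thm}

The cited theorem produces $\cN'$ over $X^\circ$. Its inclusion into
$\cN$ is overconvergent by \cite{Ked-FF}, and it extends to $X$ by
\cite{Ked-SS}, Proposition 5.3.1.

Let $\kappa$ be an algebraically closed field of characteristic $p$. By
a \emph{local $F$-isocrystal} we mean an object $\cN$ of one of the
following two types. In both cases the Frobenius lift raises the
variables to the $p$-th power.

(A) An $F$-isocrystal over $R=\kappa[[t_1,\ldots,t_d]]$. This is a
finite projective module over $B=W(\kappa)[[t_1,\ldots,t_d]][1/p]$ with
$\nabla$ and $\varphi$. Here $K$ is the fraction field of $R$, and the
special fibre is $\cN_0=\cN/(t_1,\ldots,t_d)\cN$.

(B) A $(\varphi,\nabla)$-module over the bounded Robba ring
$\cE^\dagger\subset\cE(K)$, where $K=\kappa((t))$, which is unipotent
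over the Robba ring $\cR$. The special fibre $\cN_0$ is the space of all
elements of $\cN\otimes\cR$ that are killed by a power of
$\theta=\nabla(t\,d/dt)$.

The objects of either type form a Tannakian category, and
$\cN\mapsto\cN_K$ and $\cN\mapsto\cN_0$ are exact tensor functors. For
$d=1$ scalar extension takes type (A) to type (B), and by Dwork's trick
it preserves the special fibre.

In the situation of the introduction $\cM_R$ is of type (A). If $X$ is a
curve and $x$ is a $\bar k$-point at infinity, then by the $p$-adic
local monodromy theorem of Andr\'e, Mebkhout and Kedlaya
\cite{Ked-Mono}, $\cM$ gives an object of type (B) over a finite
separable extension $K$ of the local field at $x$. In that case $H$,
$\rho_x$ and $\nu_x$ refer to this object.

The next statement is essentially due to Dwork and Katz \cite{Katz} for
type (A) and to Kedlaya for type (B).

\begin{Prop}
\label{PrLift}
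Let $\cN$ be a local $F$-isocrystal such that all slopes of $\cN_K$ are
$\ge\lambda$. Then all slopes of $\cN_0$ are $\ge\lambda$, and every
morphism $\cO(\lambda)\to\cN_0$ lifts to a morphism
$\cO(\lambda)\to\cN$.
\end{Prop}

\begin{proof}
It suffices to prove the lifting property when the slopes of both fibres
are $\ge\lambda$. Indeed, if the smallest slope of $\cN_0$ were less
than $\lambda$, this would make it a slope of $\cN_K$. After a twist let
$\lambda=0$. Then the iterates of $\varphi$ on $\cN_K$ are bounded, as
one sees over $\bar K$. Let $e_0\in\cN_0$ be fixed by $\varphi$.

For type (A) write $\cN$ as a direct summand of $B^r$ and choose a lift
$e\in\cN$ of $e_0$. The valuation of $\cE(K)$ induces the Gauss
valuation on $B$, so the coordinates of all $\varphi^n(e)$ lie in
$p^{-c}W(\kappa)[[t_1,\ldots,t_d]]$ for a fixed $c$. We have
$\varphi^{n+1}(e)\equiv\varphi^n(e)$ modulo $(t_1,\ldots,t_d)^{p^n}$.
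Hence the sequence converges coefficientwise to a lift $e_\infty\in\cN$
of $e_0$ which is fixed by $\varphi$. Then $\nabla e_\infty$ is fixed by
Frobenius too. It thus vanishes to order $p^n-1$ for all $n$ and is
zero.

For type (B) the relation $\theta\varphi=p\varphi\theta$ shows that
$\theta e_0$ has slope $-1$, so $\theta e_0=0$. Since the iterates of
$\varphi$ are bounded, $\cN_K$ has a $\varphi$-stable lattice. By
density this lattice has a basis in $\cN$, and the matrix $A$ of
$\varphi$ in that basis has entries in the valuation ring of
$\cE^\dagger$. For such a matrix the map $v\mapsto v-A\varphi(v)$ is
bijective on $(\cR/\cE^\dagger)^r$ by \cite{Ked-Rel}, Proposition 1.2.6.
Hence $e_0\in\cN$.
\end{proof}

\begin{Cor}
\label{CorLift}
Let $\cN$ be a local $F$-isocrystal.

i) If $\cN_K$ is isoclinic then $\cN$ is constant.

ii) If $\cN$ is irreducible and not constant, then all slopes of $\cN_0$
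lie strictly between the smallest and the largest slope of $\cN_K$.
\end{Cor}

\begin{proof}
Apply Proposition \ref{PrLift} to $\cN$ and to its dual.
\end{proof}

\section{Reduction to the unipotent part}
\label{SecGroup}

Let $H$ be the monodromy group of an arbitrary local $F$-isocrystal. The
special fibre gives a second graded fibre functor on the representations
of $H$. It is isomorphic to $\omega$, so its grading defines a rational
cocharacter $\mu$ of $H$, unique up to conjugation. For an algebraic
group $G\supseteq H$ with a frame, $\nu_x$ is by definition the dominant
rational cocharacter of $T$ which is conjugate to $\mu$ under $G^\circ$.

Let $H'$ be the common kernel of all characters of $H$, and let $U_H$ be
the connected unipotent subgroup of $H$ given by the negative weights of
$\nu$. We choose a Levi subgroup $L_H$ of $H^\circ$ containing $T_\nu$
and denote its derived group by $S$.

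\begin{Lemma}
\label{LeH}
The group $H$ is connected, $L_H=S\cdot T_\nu$, and $\nu$ centralises no
simple factor of $S$. Moreover $H=H'\cdot T_\nu$, the group $H'$ is
generated by $S$ and $U_H$, and $I_K\subseteq H'$.
\end{Lemma}

\begin{proof}
On a representation of $H/H^\circ$ the only weight of $\nu$ is zero.
Such a representation is trivial by Corollary \ref{CorLift} i), so $H$
is connected.

Let $S_1$ be the product of the simple factors of $S$ that are not
centralised by $\nu$. Then $\nu$ is central in $L_H/S_1$, so every
irreducible representation of this quotient of $H$ is isoclinic and
therefore equal to some $\cO(\lambda)$. Hence $L_H/S_1$ is a torus onto
which $T_\nu$ maps surjectively, and $\Gal_K$ has trivial image in it.
It follows that $S=S_1$, that $L_H=S\cdot T_\nu$, that
$H'=S\cdot R_u(H)$, and that $I_K\subseteq H'$.

Let $\fn=\Lie R_u(H)$, and let $\fv$ be the quotient of $\fn/[\fn,\fn]$
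by the $L_H$-submodule generated by the vectors of negative weight. The
quotient $\fv\rtimes L_H$ of $H$ acts on $\fv\oplus\Qb$ by
$(v,l)(w,c)=(lw+cv,c)$. All weights of $\nu$ on this space are $\ge0$.
The projection to $\Qb$ has a section on the special fibre, so by
Proposition \ref{PrLift} some vector $(w,1)$ is fixed by $H$. This
forces $\fv=0$. Since $\fn$ is nilpotent, it is generated by the
$S$-conjugates of its vectors of negative weight. Thus $S$ and $U_H$
generate a group that contains $H'$. Both lie in $H'$, which gives
equality.
\end{proof}

Let us verify that any two frames of $G$ are conjugate under the
centraliser of $\nu$ in $G^\circ$. Two Levi subgroups are conjugate by
an element $u\in R_u(G)$. If both contain $T_\nu$, then $\nu$ and
$u^{-1}\nu u$ lie in the same Levi subgroup and agree modulo $R_u(G)$,
so they are equal. For fixed $L$, the pairs $(T,\Delta)$ correspond to
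the Borel pairs of the centraliser of $\nu$ in $L$, and these are all
conjugate.

\begin{Prop}
\label{PrGroup}
Let $G$ be an algebraic group containing $H$, and assume that the
subgroup $U$ of $G$ defined by $\nu$ lies in $H$. Then \eqref{EqJ} holds
for some $J$, and $H'=H_J$ for a suitable frame.
\end{Prop}

\begin{proof}
We have $U=U_H$. By Lemma \ref{LeH} it suffices to find a frame for
which \eqref{EqJ} holds and $S$ is generated by the root groups of
$\pm\alpha$ with $\alpha\in J$.

Choose a Levi subgroup $L$ of $G^\circ$ containing $L_H$. After
conjugation in $H$ we may assume that $\mu$ factors through $L_H$. The
characters of $H$ correspond to constant objects, so $\nu$ and $\mu$
have the same weight on each of them. Hence
$$
\nu=\nu_S+\zeta,\qquad\mu=\mu_S+\zeta,
$$
where $\nu_S$ and $\mu_S$ are rational cocharacters of $S$ and $\zeta$
is a rational cocharacter of the centre of $L_H$.

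Put $\fs=\Lie S$ and $\fl=\Lie L$. Let $\bar\fh$ and $\bar\fn$ be the
images of $\Lie H$ and of $\Lie R_u(H)$ under the projection
$\Lie G\to\fl$, so that $\bar\fh=\Lie L_H+\bar\fn$. Since
$U\subseteq H$, the space $\bar\fh$ contains all negative weight spaces
of $\nu$ in $\fl$. The trace form of a faithful representation of $L$ is
non-degenerate on $\fl$. For this form $\bar\fn$ is orthogonal to
$\bar\fh$, because it kills the composition factors of the
representation under $H$. So the weights of $\nu$ on $\bar\fn$ are
$\le0$. Therefore the successive quotients of the filtration
$$
\fs\subseteq\Lie L_H\subseteq\bar\fh\subseteq\fl
$$
have $\nu$-weights $=0$, $\le0$ and $\ge0$, respectively.

Let $W$ be an irreducible constituent of the $L_H$-module $\fl/\fs$,
viewed as a representation of $H$ through $H\to L_H$. We have just seen
that $\nu$ does not have weights of both signs on $W$. The cocharacter
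$\zeta$ has a single weight $c$ on $W$, and $c$ is the average of the
weights of $\nu$ because $S$ acts with determinant one. This has two
consequences.

(a) If $c=0$, then $\nu$ and $\nu_S$ act trivially on $W$. Since $\nu_S$
is non-trivial in every simple factor of $S$, the group $S$ acts
trivially on $W$.

(b) If $c>0$, then the weights of $\nu$ on $W$ are $\ge0$ and those of
$\mu$ are $>0$. The assertion on $\mu$ is clear if $W$ is constant, and
otherwise it follows from Corollary \ref{CorLift} ii).

Let $Z$ be the centraliser of $\zeta$ in $L$. By (a), $\fs$ is an ideal
of $\Lie Z$, so $S$ is a product of simple factors of $Z$. Let $T$ be a
maximal torus of $Z$ containing $T_\nu$. It is a maximal torus of $L$,
and $T\cap S$ is a maximal torus of $S$. Choose a system of positive
roots which contains all roots $\alpha$ with
$\langle\alpha,\zeta\rangle>0$ and all those with
$\langle\alpha,\zeta\rangle=0$ and $\langle\alpha,\nu\rangle>0$. Let
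$\Delta$ be its set of simple roots. By (b) the cocharacter $\nu$ is
dominant, so $(L,T,\Delta)$ is a frame. The simple roots of $Z$ form the
subset $\Delta_Z\subseteq\Delta$ on which $\zeta$ vanishes, and those of
$S$ form a union $\Delta_S$ of connected components of $\Delta_Z$.

After conjugation in $S$ we may assume that $\mu_S$ is a dominant
rational cocharacter of $T\cap S$. Then $\langle\alpha,\mu\rangle$ is
non-negative for $\alpha\in\Delta_S$, zero for
$\alpha\in\Delta_Z\setminus\Delta_S$, and positive for
$\alpha\in\Delta\setminus\Delta_Z$ by (b). Thus $\mu=\nu_x$ and
$$
\nu-\nu_x=\nu_S-\mu_S=\sum_{\alpha\in\Delta_S}c_\alpha\alpha^\vee
$$
with rational coefficients $c_\alpha$.

Given $\alpha\in\Delta_S$, take an irreducible representation of $L_H$
whose highest weight $\chi$ satisfies
$\langle\chi,\alpha^\vee\rangle=n>0$ and
$\langle\chi,\beta^\vee\rangle=0$ for all other $\beta\in\Delta_S$. Its
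dimension exceeds one, so it is not constant. Its largest generic slope
is $\langle\chi,\nu\rangle$ and its largest special slope is
$\langle\chi,\mu\rangle$. By Corollary \ref{CorLift} ii) the difference
$nc_\alpha$ is positive. Hence \eqref{EqJ} holds with $J=\Delta_S$.
\end{proof}

\begin{Rem*}
If $G^\circ$ is reductive, the proof shows that
$H_J=S\ltimes R_u(Q)$. Here $Q$ is the parabolic subgroup containing the
negative root groups whose Levi subgroup $Z$ has the simple roots
$J\cup\{\alpha\in\Delta\mid\langle\alpha,\nu_x\rangle=0\}$. Indeed, the
constituents $W$ on which $\nu$ has a negative weight are exactly those
with $c<0$.
\end{Rem*}

\begin{proof}[Proof of Theorem \ref{ThMain} i)]
We return to the overconvergent $F$-isocrystal $\cM$ and the point $x$,
which may lie at infinity if $X$ is a curve. There are inclusions
$P_K\subseteq H\subseteq G$.

\begin{Lemma}
\label{LeU}
The group $P_K$ contains $U$.
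\end{Lemma}

This is shown in section \ref{SecSub}. Proposition \ref{PrGroup} now
gives $H'=H_J$, and Lemma \ref{LeH} gives $H=H_J\cdot T_\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorBasic}]
The group $G^\circ$ is reductive, and $\nu-\nu_x$ is dominant. The
inverse of an indecomposable Cartan matrix has positive entries. Hence
$J$ consists of all simple roots of those simple factors which are not
centralised by $\nu$. The product of these factors contains $U$.
\end{proof}

\section{Galois action on the slope spaces}
\label{SecGal}

Over a base of dimension one, the Galois image can be read off from the
local monodromy group, whether or not the object has a global origin.

\begin{Prop}
\label{PrGal}
For every local $F$-isocrystal of type (B), the group $I_K$ is the
centraliser of $\nu$ in $H'$.
\end{Prop}

We need the local counterpart of Theorem \ref{ThHull}. It goes back to
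\cite{deJong}, Corollary 8.2; see also \cite{Tsuzuki}. Its use in
combination with Chevalley's theorem follows \cite{DA-Par}.

\begin{Lemma}
\label{LeHull}
Let $\cN$ be of type (B) and let $\cL\ne0$ be an isoclinic subobject of
$\cN_K$. Then there is a subobject $\cN'\subseteq\cN$ such that $\cL$ is
the first step of the slope filtration of $\cN'_K$.
\end{Lemma}

\begin{proof}
Let $\cQ$ be the image of the $\cE^\dagger$-linear map
$\cN^\vee\to\cL^\vee$. It is a quotient of $\cN^\vee$ as a
$(\varphi,\nabla)$-module, and $\cQ_K\to\cL^\vee$ is surjective. We take
$\cN'=\cQ^\vee$. Let $\lambda$ be the largest slope of $\cQ_K$. Since
$\cL^\vee$ is isoclinic, it suffices to show that
$\omega_\lambda(\cQ_K)\to\omega(\cL^\vee)$ is injective.

Put $\cE=\cE(K)$ and $\tE=W(\bar K)[1/p]$, and let $\tE^\dagger$ be the
subfield of overconvergent elements of $\tE$. The multiplication map
$\cE\otimes_{\cE^\dagger}\tE^\dagger\to\tE$ is injective by
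\cite{deJong}, Proposition 8.1. Hence so is the composition
$$
\cQ\otimes_{\cE^\dagger}\tE^\dagger\longrightarrow
\cL^\vee\otimes_{\cE^\dagger}\tE^\dagger\longrightarrow
\cL^\vee\otimes_{\cE}\tE.
$$
By the reverse slope filtration, \cite{deJong}, Proposition 5.5, the
solutions of $\varphi(v)=p^\lambda v$ in $\cQ\otimes\tE$ for the largest
slope $\lambda$ lie in $\cQ\otimes\tE^\dagger$. These solutions form
$\omega_\lambda(\cQ_K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrGal}]
Adding a summand $\cO(1)$ to the given object changes neither $I_K$, nor
$H'$, nor the action of $\nu$ on $H'$. So we may assume that $T_\nu$ has
dimension one and that $T_\nu\cap H'$ is finite.

By Chevalley's theorem, $P_K$ is the stabiliser in $H$ of a line in some
representation $\omega(\cN)$ of $H$. This line is $\omega(\cL)$ for a
subobject $\cL\subseteq\cN_K$ of rank one. By Lemma \ref{LeHull} it is
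the lowest weight space of $\nu$ in the $H$-module $\omega(\cN')$, so it
is stable under the centraliser $Z_H(\nu)$. Thus
$Z_H(\nu)\subseteq P_K$, and Lemma \ref{LeCent} gives
$$
Z_{H'}(\nu)\cdot T_\nu\subseteq I_K\cdot T_\nu.
$$
Hence $\dim Z_{H'}(\nu)\le\dim I_K$. On the other hand
$I_K\subseteq Z_{H'}(\nu)$ by Lemma \ref{LeH}. The group $Z_{H'}(\nu)$
is connected, being the fixed group of a torus acting on a connected
group. So the two groups are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain} ii)]
We know that $H'=H_J$. For a point at infinity the assertion is
Proposition \ref{PrGal}. Let $x\in X(\bar k)$; we may assume that
$d=\dim X$ is positive. Let $k'$ be an algebraic closure of the rational
function field $\bar k(u_1,\ldots,u_d)$. A choice of regular parameters
$t_1,\ldots,t_d$ of $R$ defines an injective homomorphism
\begin{equation}
\label{EqLine}
R=\bar k[[t_1,\ldots,t_d]]\to k'[[s]],\qquad t_i\mapsto u_is,
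\end{equation}
and thus an embedding of $K$ into $K'=k'((s))$.

\begin{Lemma}
\label{LeLine}
The parameters can be chosen so that $P_{K'}$ contains $U$.
\end{Lemma}

This is shown in section \ref{SecLine}. Let $H_1\subseteq H$ be the
monodromy group of the object of type (B) over $K'$ obtained from
$\cM_R$. It contains $P_{K'}$ and hence $U$. The generic and special
Newton points are the same for $H_1$ as for $H$. By Proposition
\ref{PrGroup} and the conjugacy of frames, $H_1'$ is conjugate to $H'$.
As $H_1'\subseteq H'$, they are equal. Proposition \ref{PrGal} and Lemma
\ref{LeH} now give
$$
Z_{H'}(\nu)=I_{K'}\subseteq I_K\subseteq Z_{H'}(\nu),
$$
as required.
\end{proof}

\section{Abelian schemes}
\label{SecAb}

For an abelian scheme $A$ over $X$ of relative dimension $g$, let
$\cM_A$ be its contravariant Dieudonn\'e isocrystal, which is
overconvergent by \cite{Etesse}. The slope zero part $V_0$ of
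$V=\omega(\cM_A)$ is $\Hom(T_pA(\bar K),\Qb)$.

Assume that $G=\GSp_{2g}$, and fix a frame as in Theorem \ref{ThMain}.
Let $v_1,\ldots,v_{2g}$ be a basis of weight vectors for $T$, with
weights $\varepsilon_1,\ldots,\varepsilon_{2g}$. We number them so that
$\varepsilon_i+\varepsilon_{2g+1-i}$ is independent of $i$ and the
simple roots are $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ for
$1\le i\le g$. Then $\langle\varepsilon_i,\nu\rangle$ and
$\langle\varepsilon_i,\nu_x\rangle$ are the generic and the special
slopes in increasing order. For $i,j\le g$ we have
$\langle\varepsilon_1+\ldots+\varepsilon_i,\alpha_j^\vee\rangle
=-\delta_{ij}$. So the coefficient of $\alpha_i^\vee$ in $\nu-\nu_x$ is
the vertical distance between the two Newton polygons at the abscissa
$i$.

\begin{proof}[Proof of Corollary \ref{CorIgusa}]
Let $e$ and $f$ be the $p$-ranks of $A_K$ and $A_x$. The
connected--\'etale sequence over $R$ gives a surjection
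$T_pA(\bar K)\to T_pA_x(\bar k)$ which is invariant under $\Gal_K$. The
automorphisms of $T_pA(\bar K)\otimes\QQ_p$ that preserve this map form
a connected algebraic group $\Pi$ of dimension $e(e-f)$. We may assume
that $f<e$.

Let $\mathfrak a$ be the image of $\Lie I_K$ in $\End(V_0)$, where $V_0$
has the basis $v_1,\ldots,v_e$. By Theorem \ref{ThMain}, $\Lie I_K$ is
the part of $\Lie H_J$ of $\nu$-weight zero. For $f<i\le e$ the generic
polygon has height zero at $i$ and the special polygon does not, so
$\alpha_i\in J$. The coroots of these $\alpha_i$ give all diagonal
matrices supported on $v_{f+1},\ldots,v_e$. Together with the root
vectors of $\pm\alpha_i$ for $f<i<e$, they generate a subalgebra
$\mathfrak{gl}_{e-f}$ of $\mathfrak a$.

For $a\le f$ the root $\varepsilon_a-\varepsilon_{e+1}$ occurs in
$\Lie U$. Its sum with $\alpha_e$ is the root
$\varepsilon_a-\varepsilon_e$, which therefore occurs in $\Lie H_J$ and
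has $\nu$-weight zero. So $\mathfrak a$ contains the elementary matrix
$v_e\mapsto v_a$. Brackets with $\mathfrak{gl}_{e-f}$ give
$v_b\mapsto v_a$ for all $f<b\le e$. Thus $\dim\mathfrak a\ge e(e-f)$,
and the image of $\Gal_K$ is Zariski dense in $\Pi$.

This image is a compact $p$-adic Lie group, and the algebraic hull of
its Lie algebra is $\Lie\Pi$. By \cite{Borel}, Corollary 7.9, its Lie
algebra contains the derived algebra of $\Lie\Pi$, which is the kernel
of the trace. The determinant of the image is infinite by density, so
the image is open in $\Pi(\QQ_p)$.
\end{proof}

At a supersingular point the theorem also implies that the local
$p$-divisible group determines the geometric isogeny class.

\begin{Cor}
\label{CorIsog}
Let $k$ be finite and let $A$ and $A'$ be abelian schemes over $X$.
Assume that $A$ has big monodromy, that $A_x$ is supersingular, and that
$A_K$ is not. If $A[p^\infty]$ and $A'[p^\infty]$ are isogenous over
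$K$, then $A$ and $A'$ are isogenous over a finite separable extension
of $k(X)$.
\end{Cor}

\begin{proof}
Let $\cM=\cM_A\oplus\cM_{A'}$ and $V=V_A\oplus V_{A'}$. By Theorem
\ref{ThFF} the two summands are isomorphic over $R$, so $\cM_x$ is
isoclinic and $V_A\cong V_{A'}$ as representations of $H$. By Corollary
\ref{CorBasic} for $\cM_A$, the group $H'$ acts on $V_A$ through the
full symplectic group. Hence both summands are irreducible and $\cM$ is
semisimple. By Corollary \ref{CorBasic} for $\cM$, the group $H'$ is
normal in $G^\circ$.

So $G^\circ$ acts on the line $\Hom_{H'}(V_{A'},V_A)$ by a character.
The $2g$-th power of this character is trivial because both summands
have determinant $\cO(g)$. Thus the line is the space of
$G^\circ$-invariants, and $G$ acts on it by a character of finite order.
The corresponding $F$-isocrystal becomes trivial over a finite separable
extension of $k(X)$. Over this field $\cM_A$ and $\cM_{A'}$ are
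isomorphic. The $p$-divisible groups are then isogenous because the
Dieudonn\'e functor is fully faithful over fields with a $p$-basis
\cite{BM}. Over finitely generated fields we have
$\Hom(A,A')\otimes\ZZ_p=\Hom(A[p^\infty],A'[p^\infty])$ by
\cite{deJong}, Theorem 2.6, and the assertion follows.
\end{proof}

\begin{Example}
Let $g=4$, assume big monodromy, and let the generic and the special
slopes be
$$
\textstyle
(0,\frac13,\frac13,\frac13,\frac23,\frac23,\frac23,1)
\qquad\text{and}\qquad
(\frac14,\frac14,\frac14,\frac14,\frac34,\frac34,\frac34,\frac34).
$$
The polygons meet at the abscissa $4$, so
$J=\{\alpha_1,\alpha_2,\alpha_3\}$. The group $H_J$ is the extension of
$\SL_4$ by the unipotent radical of the Siegel parabolic. On the spaces
of slopes $0$ and $\frac13$, inertia is Zariski dense in the group of
all $(a,h)\in\GG_m\times\GL_3$ with $a\det h=1$.
\end{Example}

\begin{Example}
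One cannot replace $\Spec R$ by a formal subscheme which is merely
Zariski dense in $X$. Let $X$ be a product of two modular curves over
$\bar\FF_p$, with Serre--Tate coordinates $q_1,q_2$ at an ordinary
point. The formal torus $q_2=q_1^a$ is Zariski dense for all but
countably many $a\in\ZZ_p^*$. Over it the two $p$-divisible groups are
isomorphic. So the unipotent part of the monodromy group has dimension
one, while $U$ has dimension two.
\end{Example}

\section{Isoclinic subobjects over completions}
\label{SecSub}

For an $F$-isocrystal $\cN$ over a field with a finite $p$-basis, let
$\cN^\lambda$ be its largest subobject which is isoclinic of slope
$\lambda$. Lemma \ref{LeU} comes down to the fact that this subobject
does not grow under completion. A statement of this kind for separably
closed fields is used in \cite{DvH}; we give a direct proof of the form
needed here.

\begin{Prop}
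\label{PrSep}
Let $K_1\subseteq K_2$ be fields with a common $p$-basis
$t_1,\ldots,t_d$, and let $\cN$ be an $F$-isocrystal over $K_1$. Then
$(\cN_{K_2})^\lambda=(\cN^\lambda)_{K_2}$.
\end{Prop}

\begin{proof}
Let $\cE_j=\cE(K_j)$ and $\tE_j=W(K_j^{\mathrm{perf}})[1/p]$. The
monomials $t^a$ with $a\in(\ZZ[1/p]\cap[0,1))^d$ form a basis of
$K_j^{\mathrm{perf}}$ over $K_j$. So every element of $\tE_j$ is
uniquely a convergent sum $\sum c_a[t^a]$ with $c_a\in\cE_j$.

Over $\tE_1$ the module $\cN$ is the direct sum of its isoclinic parts.
Let $\pi$ be the projector onto the sum of the parts of slope different
from $\lambda$. We define subspaces of $\cN$ by
$$
N_0=\{n\in\cN\mid\pi(n)=0\},\qquad
N_{m+1}=\{n\in N_m\mid\partial_in\in N_m\text{ for all }i\},
$$
where $\partial_i=\nabla(\partial/\partial t_i)$. They are stable under
$E$. They are also stable under $\varphi$, because $\varphi$ commutes
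with $\pi$ and $\partial_i\varphi=p[t_i]^{p-1}\varphi\partial_i$. Their
intersection is the largest $\nabla$-stable subspace of $N_0$, so it is
equal to $\cN^\lambda$.

It remains to see that each $N_m$ commutes with the extension from
$\cE_1$ to $\cE_2$. Write $\pi(n)=\sum\pi_a(n)[t^a]$ with $\cE_1$-linear
endomorphisms $\pi_a$ of $\cN$. The same expansion is valid over
$\cE_2$, and over either field $N_0$ is the common kernel of the
$\pi_a$. Similarly $N_{m+1}$ is the common kernel of the maps
$N_m\to\cN/N_m$ induced by the $\partial_i$, which are linear. Kernels
of linear maps commute with field extensions.
\end{proof}

\begin{Prop}
\label{PrCrit}
Let $K_1$ be an extension of $k(X)$ with a finite $p$-basis. Assume that
$(\cN_{K_1})^\lambda$ and $(\cN_{k(X)})^\lambda$ have the same rank for
all $\cN$ in $\langle\cM\rangle$ and all $\lambda$. Then $P_{K_1}$
contains $U$.
\end{Prop}

\begin{proof}
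By Chevalley's theorem, $P_{K_1}$ is the stabiliser in $G$ of a line in
some $\omega(\cN)$. The line corresponds to a subobject of $\cN_{K_1}$
of rank one, say of slope $\lambda$. By the assumption it lies in
$\omega(\cL)$, where $\cL=(\cN_{k(X)})^\lambda$. We show that $U$ acts
trivially on $\omega(\cL)$.

Let $X^\circ$ be a dense open subset on which $\cN$ has constant Newton
polygon. Then $\cL$ embeds into the generic fibre of
$\gr_\lambda(\cN|_{X^\circ})$. Since $\Gal_{k(X)}\to\pi_1(X^\circ)$ is
surjective, $\cL$ extends to an isoclinic $F$-isocrystal on $X^\circ$.
By Theorem \ref{ThFF} its inclusion into $\cN$ extends as well. By
Theorem \ref{ThHull}, $\omega(\cL)$ is the lowest weight space of $\nu$
in a $G$-stable subspace of $\omega(\cN)$. As $\Lie U$ lowers the
weights, it kills $\omega(\cL)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LeU}]
For $x\in X(\bar k)$, \'etale coordinates of $X$ near $x$ form a
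$p$-basis of both $k(X)$ and $K$. For a point at infinity the same holds
for a local parameter, because finite separable extensions preserve
$p$-bases. So Propositions \ref{PrSep} and \ref{PrCrit} apply.
\end{proof}

\section{The generic line}
\label{SecLine}

If $d>1$, the field $K'$ of Lemma \ref{LeLine} is not separable over
$k(X)$, and Proposition \ref{PrSep} does not apply to this extension. We
will arrange that the line passes through a second point, at which the
Newton polygon does not jump. At that point all isoclinic subobjects are
constant, and constant subobjects are detected on the generic line.

\begin{Prop}
\label{PrLine}
Let $\cN$ be an $F$-isocrystal over $\bar k[[t_1,\ldots,t_d]]$ and let
$\cN'$ be its inverse image over $k'[[s]]$ under \eqref{EqLine}. Then
$\Hom(\cO(\lambda),\cN)\to\Hom(\cO(\lambda),\cN')$ is bijective.
\end{Prop}

\begin{proof}
We may assume that $\lambda=0$. Injectivity is clear from the special
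fibres. The homomorphism \eqref{EqLine} has the lift
$t_i\mapsto[u_i]s$, which commutes with Frobenius. Let $e'\in\cN'$ be
horizontal and fixed by $\varphi$. Its value at $s=0$ is a
$\varphi$-invariant element of $\cN_0\otimes W(k')$, so it lies in
$\cN_0$ because $\bar k$ is algebraically closed. Let $e$ be the unique
horizontal section of $\cN$ over $W(\bar k)[1/p][[t_1,\ldots,t_d]]$ with
this value. By uniqueness, $e$ is fixed by $\varphi$ and maps to $e'$.

Write $\cN$ as a direct summand of a free module, and let
$\sum_ma_mt^m$ be a coordinate of $e$. The corresponding coordinate of
$e'$ is
$$
\sum_{n\ge0}\Bigl(\sum_{|m|=n}a_m[u]^m\Bigr)s^n.
$$
The monomials $u^m$ are linearly independent over $\bar k$, so the
absolute value of the inner sum is $\max_{|m|=n}|a_m|$. Since the
coefficients of $e'$ are bounded, so are the $a_m$. Thus $e\in\cN$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LeLine}]
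Let $X^\circ\subseteq X$ be the open set where $\cM$ has its generic
Newton polygon. All objects of $\langle\cM\rangle$ have a slope
filtration on $X^\circ$. Let $X_1$ be a connected affine neighbourhood
of $x$ in $X_{\bar k}$, and let $y\ne x$ be a closed point of $X_1$ that
lies over $X^\circ$. Choose functions $t_1,\ldots,t_d$ on $X_1$ which
are regular parameters at both $x$ and $y$. After shrinking $X_1$ around
these two points, the map $t:X_1\to\Aff^d$ is \'etale. Consider
$$
Y=\{(z,u,s)\in X_1\times\Aff^d\times\Aff^1\mid t(z)=su\}.
$$
This scheme is \'etale over $\Aff^d\times\Aff^1$. So its open subset
$s\ne0$ is dense, and this subset is isomorphic to $X_1\times\GG_m$.
Hence $Y$ is irreducible. The generic fibre of $u:Y\to\Aff^d$ is a
smooth irreducible curve over $\bar k(u_1,\ldots,u_d)$, and $x$ and $y$
give rational points on it with $s=0$. Its base change $C$ to $k'$ is
therefore connected.

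The completion of $k'(C)$ at $x$ is $K'$. Let $K_y'$ be its completion
at $y$, let $R_y$ be the complete local ring of $X_1$ at $y$, and let
$K_y$ be the fraction field of $R_y$. The map from $R_y$ to the
valuation ring $R_y'$ of $K_y'$ is again of the form \eqref{EqLine}.

Fix $\cN$ in $\langle\cM\rangle$ and $\lambda\in\QQ$. For an extension
$K_1$ of $k(X)$ let $r(K_1)$ be the rank of $(\cN_{K_1})^\lambda$. It
can only grow when $K_1$ is extended. Proposition \ref{PrSep} gives
$$
r(K')=r(k'(C))=r(K_y'),\qquad r(K_y)=r(k(X)).
$$
Since $y$ lies over $X^\circ$, the Galois group of $K_y'$ acts on
$\omega_\lambda(\cN)$ through $\pi_1(\Spec R_y')$, which is trivial.
Hence $(\cN_{K_y'})^\lambda$ is constant. By Theorem \ref{ThFF} and
Proposition \ref{PrLine},
$$
r(K_y')=\dim\Hom(\cO(\lambda),\cN_{R_y'})
=\dim\Hom(\cO(\lambda),\cN_{R_y})\le r(K_y).
$$
Thus $r(K')=r(k(X))$, and Proposition \ref{PrCrit} shows that $P_{K'}$
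contains $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AchterNorman}
J.~Achter, P.~Norman: Local monodromy of $p$-divisible groups.
Trans.\ Amer.\ Math.\ Soc.\ 362 (2010).

\bibitem{BM}
P.~Berthelot, W.~Messing: Th\'eorie de Dieudonn\'e cristalline III.
The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem{Bh1}
T.~Bhatnagar: Monodromy results for abelian surfaces and K3 surfaces
with bad reduction. arXiv:2411.16865.

\bibitem{Bh2}
T.~Bhatnagar: Local monodromy of unit root $F$-isocrystals from Shimura
varieties. arXiv:2607.10054.

\bibitem{Borel}
A.~Borel: Linear algebraic groups. Second edition, Springer, 1991.

\bibitem{Chai-Local}
C.-L.~Chai: Local monodromy for deformations of one dimensional formal
groups. J.\ reine angew.\ Math.\ 524 (2000).

\bibitem{Chai-Ord}
C.-L.~Chai: Families of ordinary abelian varieties: canonical
coordinates, $p$-adic monodromy, Tate-linear subvarieties and Hecke
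orbits. Preprint, 2003.

\bibitem{Chai-Hilbert}
C.-L.~Chai: Local monodromy of Hilbert modular varieties. Version of
May 2008.

\bibitem{Crew}
R.~Crew: $F$-isocrystals and $p$-adic representations.
Proc.\ Sympos.\ Pure Math.\ 46, Part 2 (1987).

\bibitem{DA-Mono}
M.~D'Addezio: The monodromy groups of lisse sheaves and overconvergent
$F$-isocrystals. Selecta Math.\ 26 (2020).

\bibitem{DA-Par}
M.~D'Addezio: Parabolicity conjecture of $F$-isocrystals.
Ann.\ of Math.\ 198 (2023). arXiv:2012.12879.

\bibitem{DvH}
M.~D'Addezio, P.~van Hoften: Hecke orbits on Shimura varieties of Hodge
type. arXiv:2205.10344.

\bibitem{Etesse}
J.-Y.~\'Etesse: Descente \'etale des $F$-isocristaux surconvergents et
rationalit\'e des fonctions $L$ de sch\'emas ab\'eliens.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 35 (2002).

\bibitem{Gross}
B.~Gross: Ramification in $p$-adic Lie extensions.
Ast\'erisque 65 (1979).

\bibitem{Igusa}
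J.~Igusa: On the algebraic theory of elliptic modular functions.
J.\ Math.\ Soc.\ Japan 20 (1968).

\bibitem{JS}
R.~Jiang, A.~N.~Shankar: $S$-integrality for families of ordinary K3
surfaces and algebraicity theorems. arXiv:2609.25703.

\bibitem{deJong}
A.~J.~de Jong: Homomorphisms of Barsotti--Tate groups and crystals in
positive characteristic. Invent.\ Math.\ 134 (1998).

\bibitem{Katz}
N.~Katz: Slope filtration of $F$-crystals. Ast\'erisque 63 (1979).

\bibitem{KatzSarnak}
N.~Katz, P.~Sarnak: Random matrices, Frobenius eigenvalues, and
monodromy. Amer.\ Math.\ Soc., 1999.

\bibitem{Ked-Mono}
K.~Kedlaya: A $p$-adic local monodromy theorem.
Ann.\ of Math.\ 160 (2004).

\bibitem{Ked-FF}
K.~Kedlaya: Full faithfulness for overconvergent $F$-isocrystals.
Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem{Ked-SS}
K.~Kedlaya: Semistable reduction for overconvergent $F$-isocrystals I.
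Compos.\ Math.\ 143 (2007).

\bibitem{Ked-Rel}
K.~Kedlaya: Slope filtrations for relative Frobenius.
Ast\'erisque 319 (2008).

\bibitem{Lau}
E.~Lau: Tate modules of universal $p$-divisible groups.
Compos.\ Math.\ 146 (2010).

\bibitem{Pal}
A.~P\'al: The $p$-adic monodromy group of abelian varieties over global
function fields of characteristic $p$. Doc.\ Math.\ 27 (2022).

\bibitem{Strauch}
M.~Strauch: Galois actions on torsion points of one-dimensional formal
modules. J.\ Number Theory 130 (2010).

\bibitem{Tian}
Y.~Tian: $p$-adic monodromy of the universal deformation of a HW-cyclic
Barsotti--Tate group. Doc.\ Math.\ 14 (2009).

\bibitem{Tsuzuki}
N.~Tsuzuki: Minimal slope conjecture of $F$-isocrystals.
Invent.\ Math.\ 231 (2023).

\end{thebibliography}

\end{document}
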